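\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Aut}{Aut}

\setlist[enumerate]{label=(\roman*),leftmargin=2.4em,itemsep=0.3em,topsep=0.4em}

\title{\bf Generalized Tur\'an problems for arbitrary graphs\\ and a long even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Tur\'an number $\ex(n,H,F)$ is the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can contain. When $F=C_{2k}$ and $H$ is a shorter even cycle, Liu and Wu found its leading term, and Han and Chen found its exact value for large $n$. We consider an arbitrary graph $H$. We prove that if no component of $H$ is complete, then for every $k\ge k_0(H)$ and all large $n$ the unique extremal graph for $\ex(n,H,C_{2k})$ is
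\[
K_{k-1}\vee\bigl(K_2\cup\overline{K}_{n-k-1}\bigr).
\]
Apart from isolated vertices, the condition on $H$ is also necessary. Our bound on $k_0(H)$ is exponential in $|V(H)|$, and it is quadratic if no two maximum independent sets of $H$ differ by a single exchange. Neither type of growth can be avoided. The same problem for a forbidden long path, and for bounded circumference, is solved as a consequence.
\end{abstract}

\section{Introduction}

We work with finite simple graphs, and a copy of a graph means a subgraph isomorphic to it. Write $N(H,G)$ for the number of copies of $H$ in $G$, and put
\[
\ex(n,H,F)=\max\{N(H,G):|V(G)|=n,\ N(F,G)=0\}.
\]
The same notation is used when a family of graphs is forbidden. This function was introduced in general by Alon and Shikhelman~\cite{AS}, and its literature is surveyed in~\cite{GP}. Most results concern one family of graphs $H$ at a time. A notable exception is the theorem of Morrison, Nir, Norin, Rz\k{a}\.zewski, and Wesolek~\cite{MNNRW} that, for every $H$, the Tur\'an graph is extremal for $\ex(n,H,K_r)$ once $r$ and $n$ are large. Our aim is a theorem of the same generality for a forbidden even cycle.

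Let $C_r$ and $P_r$ be the cycle and the path on $r$ vertices, and let $(a)_t=a(a-1)\cdots(a-t+1)$. Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV} and, independently, Gishboliner and Shapira~\cite{GS} showed that $\ex(n,C_{2\ell},C_{2k})=\Theta(n^\ell)$ for distinct $k,\ell\ge2$. The leading constant was found in~\cite{GGMV} for $\ell=2$, and recently for all $\ell<k$.

\begin{theorem}[Liu and Wu~\cite{LW}]
If $k>\ell\ge2$, then
$\ex(n,C_{2\ell},C_{2k})=\bigl(\frac{(k-1)_\ell}{2\ell}+o(1)\bigr)n^\ell$.
\end{theorem}

Let $G_{n,k}$ be the join of $K_{k-1}$ with an independent set of size $n-k+1$, and let $G^+_{n,k}$ be obtained from it by adding one edge. Deleting the vertices of the $K_{k-1}$ from a cycle of $G^+_{n,k}$ leaves at most $k-1$ paths, which have at most $k$ vertices in total. Hence $G^+_{n,k}$ has no cycle of length $2k$ or more. After the cases $(k,\ell)=(3,2)$ and $(4,3)$ had been settled in~\cite{GHL} and~\cite{CD}, the following was proved.

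\begin{theorem}[Han and Chen~\cite{HC}]\label{thm:HC}
If $k>\ell\ge2$ and $n$ is large, then $G^+_{n,k}$ is the unique extremal graph for $\ex(n,C_{2\ell},C_{2k})$.
\end{theorem}

Less is known for other graphs $H$. Gy\H{o}ri et al.~\cite{GHL} determined $\ex(n,K_{k-1,k-1},C_{2k})$ for large $n$. Nikiforov's work on degree powers~\cite{Nik} gives the asymptotics for stars. For paths, upper and lower bounds appear in~\cite{GGMV}, but in general they do not match.

We show that $G^+_{n,k}$ is the answer for essentially every graph. Call $H$ \emph{rigid} if, for every maximum independent set $S$, each vertex outside $S$ has at least two neighbors in $S$. Equivalently, no two maximum independent sets differ by the exchange of one vertex. Even cycles, paths of odd order, complete bipartite graphs and hypercubes other than $K_2$, and all graphs with a unique maximum independent set are rigid.

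\begin{theorem}\label{thm:main}
Let $H$ be a graph on $h$ vertices with no complete component. Suppose that $k\ge10^4\cdot64^h$, or that $H$ is rigid and $k\ge100h^2$. Then, for all sufficiently large $n$,
\[
\ex(n,H,C_{2k})=N(H,G^+_{n,k}),
\]
and $G^+_{n,k}$ is the unique extremal graph.
\end{theorem}

In particular, if $H$ has independence number $\alpha$ and has $\mu$ maximum independent sets, then
\[
\ex(n,H,C_{2k})=\left(\frac{\mu\,(k-1)_{h-\alpha}}{|\Aut(H)|}+o(1)\right)n^\alpha .
\]
For large $k$ the theorem covers, for example, every tree with at least three vertices. When $H$ is an even cycle, Theorem~\ref{thm:HC} has a wider range of $k$, and we do not recover that range. For general $H$, however, the hypotheses cannot be relaxed much.

\begin{proposition}\label{prop:sharp}
Let $H$ have $h$ vertices, and let $k>h$. In each of the following cases,
\[
\liminf_{n\to\infty}\frac{\ex(n,H,C_{2k})}{N(H,G^+_{n,k})}>1.
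\]
\begin{enumerate}
\item Some component of $H$ is $K_r$ with $r\ge2$.
\item $H$ is $K_{h-1}$ with a pendant edge, and $k\le2^{h-3}/h$.
\item $H$ is the rigid graph formed by two disjoint copies of $K_{t+2}$ minus an edge, and $k\le t^2/3$.
\end{enumerate}
\end{proposition}

Isolated vertices of $H$ do not affect the extremal graphs. We have therefore characterized the graphs $H$ for which $G^+_{n,k}$ is extremal whenever $k$ and then $n$ are large. The proof also applies to paths and to the family $\mathcal C_{\ge r}$ of all cycles of length at least $r$.

\begin{corollary}\label{cor:paths}
Under the hypotheses of Theorem~\ref{thm:main}, for all sufficiently large $n$,
\begin{align*}
\ex(n,H,\mathcal C_{\ge2k})&=\ex(n,H,P_{2k+1})=N(H,G^+_{n,k}),\\
\ex(n,H,\mathcal C_{\ge2k-1})&=\ex(n,H,P_{2k})=N(H,G_{n,k}).
\end{align*}
\end{corollary}

Results of this kind, with better ranges of $k$, were known for particular graphs $H$; see Gy\H{o}ri, Salia, Tompkins, and Zamora~\cite{GSTZ}, and Zhao and Wang~\cite{ZW} for cycles. Under much weaker assumptions on $k$, we still obtain the existence of a leading constant.

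\begin{theorem}\label{thm:limit}
Let $H$ be a graph on $h$ vertices with no complete component. Suppose that $k>3h$, or that $H$ is bipartite and $k\ge10$. Then $\ex(n,H,C_{2k})/n^{\alpha(H)}$ tends to a finite limit. The limit is positive if $k>3h$.
\end{theorem}

This includes the longer even cycles $H=C_{2\ell}$ with $\ell>k\ge10$.

Our argument uses several earlier ideas. From Liu and Wu~\cite{LW} we take the observation that, inside a small set of vertices, almost every neighborhood is a clique of the $C_k$-free graph of pairs with large codegree. Counting by the sources of a degeneracy orientation, and removing connecting paths that have few disjoint copies, are devices used by Zhao and Wang~\cite{ZW} for graphs of bounded circumference. As in Han and Chen~\cite{HC}, we find $k-1$ vertices with $n-o(n)$ common neighbors and then rule out exceptional vertices.

For general $H$ there is a further difficulty. A positive proportion of its copies may use edges between vertices of low degree, and a $C_{2k}$-free graph can have superlinearly many such edges. Our main new tool, Lemma~\ref{lem:clean}(ii), bounds a weighted count of these edges. It is used twice: first to show that almost all copies of $H$ have a simple form, and then to gain a factor of $\sqrt k$ against the copies that use these edges.

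\medskip
\noindent\textbf{Notation.}
Unless stated otherwise, $k\ge10$ and $G$ is a $C_{2k}$-free graph with vertex set $V$ of size $n$. Asymptotic notation refers to $n\to\infty$ with $H$ and $k$ fixed. For $v\in V$ and $Y\subseteq V$, we write $N(v)$ for the neighborhood of $v$, and set
\[
d(v)=|N(v)|,\qquad d_Y(v)=|N(v)\cap Y|,\qquad d(Y)=\sum_{y\in Y}d(y).
\]
The length of a path is its number of edges. An \emph{embedding} is an injective homomorphism, and $\inj(H,G)=|\Aut(H)|\,N(H,G)$ is the number of embeddings of $H$ in $G$. For disjoint $W,Y\subseteq V$, let
\[
\Pi(W,Y)=\sum_{y\in Y}d_W(y)\,d_Y(y).
\]
This is the number of paths $uyy'$ with $u\in W$ and $y,y'\in Y$.

\section{Key lemmas}

We need two classical extremal bounds.

\begin{theorem}[Bondy--Simonovits~\cite{BS}]\label{thm:BS}
For fixed $k\ge2$, a $C_{2k}$-free graph on $m$ vertices has $O(m^{1+1/k})$ edges.
\end{theorem}

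\begin{theorem}[Erd\H{o}s--Gallai~\cite{EG}]\label{thm:EG}
For $r\ge2$, a $P_r$-free graph on $m$ vertices has at most $(r-2)m/2$ edges.
\end{theorem}

Two distinct vertices of $G$ are \emph{$1$-linked} if they are adjacent. For $2\le j<2k$, they are \emph{$j$-linked} if they are joined by $2k$ internally disjoint paths of length $j$. A \emph{chain} is a sequence $u_0,\dots,u_t$ of distinct vertices, with $t\ge1$, together with integers $j_1,\dots,j_t$ such that $u_{i-1}$ and $u_i$ are $j_i$-linked. Its \emph{length} is $j_1+\dots+j_t$. A \emph{closed chain} is defined in the same way, except that $t\ge2$ and $u_t=u_0$.

Given a set $A$, a \emph{detour} is a chain whose two ends lie in $A$ and whose other vertices do not. Its \emph{excess} is its length minus $2$.

\begin{lemma}\label{lem:chain}
The following statements hold.
\begin{enumerate}
\item There is no closed chain of length $2k$. In particular, no $k$ vertices are pairwise $2$-linked.
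\item If $A$ consists of $k-g$ pairwise $2$-linked vertices, then no family of vertex-disjoint detours has total excess $2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a closed chain of length $2k$, replace its links by paths one at a time. At each step fewer than $2k$ vertices have to be avoided, and each of them is internal to at most one of the $2k$ available paths. We obtain a $C_{2k}$, which proves~(i).

For~(ii), order $A$ cyclically so that the ends of each detour are consecutive, and use $2$-links in the remaining gaps. This gives a closed chain of length $2(k-g)+2g=2k$, contrary to~(i).
\end{proof}

The next estimates are elementary. Sharper versions of the first two can be found in~\cite{Nik,GGMV}.

\begin{lemma}\label{lem:basic}
Let $Y,W\subseteq V$.
\begin{enumerate}
\item If $Y_0\subseteq Y$, $j\ge1$, and $G[Y]$ has no path of length $2j$ with both ends in $Y_0$, then $\sum_{y\in Y_0}d_Y(y)\le3j|Y|$.
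\item If $u\notin Y$, then $\sum_{y\in N(u)\cap Y}d_Y(y)\le3(k-1)|Y|$. Moreover, $d(N(u))\le3kn$ for every $u\in V$.
\item For $t\ge2$ and $y\in Y$, at most $(4k)^{t-2}d_Y(y)$ embeddings of $K_t$ in $G[Y]$ send a prescribed vertex to $y$.
\item At most $k|W|^2$ vertices have $k$ or more neighbors in $W$, and $d(W)\le kn+k|W|^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} The graph $G[Y_0]$ is $P_{2j+1}$-free, and the bipartite graph between $Y_0$ and $Y\setminus Y_0$ is $P_{2j+2}$-free. By Theorem~\ref{thm:EG}, each has at most $j|Y|$ edges. The sum counts the edges of the first twice and those of the second once.

\smallskip
\noindent\textit{(ii)} Apply~(i) with $Y_0=N(u)\cap Y$ and $j=k-1$. For the second bound, take $Y=V\setminus\{u\}$.

\smallskip
\noindent\textit{(iii)} The graph $G[N(y)\cap Y]$ is $P_{2k-1}$-free, so its vertices can be ordered so that each has fewer than $2k$ later neighbors. To embed $K_{t-1}$ in it, choose which vertex has the earliest image, then this image, and then the other images. There are at most $(t-1)d_Y(y)(2k)^{t-2}$ choices, and $t-1\le2^{t-2}$.

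\smallskip
\noindent\textit{(iv)} By Lemma~\ref{lem:chain}(i), a vertex with $k$ neighbors in $W$ is a common neighbor of two vertices of $W$ that are not $2$-linked. There are at most $2k\binom{|W|}2$ such vertices. Now use $d(W)=\sum_{v\in V}d_W(v)$.
\end{proof}

A pair $(W,Y)$ of disjoint vertex sets is \emph{clean} if, for $2\le j<2k$, the ends of every path of length $j$ with both ends in $W$ and all internal vertices in $Y$ are $j$-linked. A clean pair remains clean when $Y$ is replaced by a subset.

\begin{lemma}\label{lem:clean}
The following statements hold.
\begin{enumerate}
\item For disjoint $W,Y_0\subseteq V$, there is $B\subseteq Y_0$ such that $|B|\le4k^3|W|^2$ and $(W,Y_0\setminus B)$ is clean.
\item If $(W,Y)$ is clean, then $d_W(y)\le k-1$ for all $y\in Y$, and
\[
\Pi(W,Y)\le100k^{3/2}|Y|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} For each $2\le j<2k$ and each pair in $W$ that is not $j$-linked, take a maximal family of internally disjoint paths of length $j$ that join the pair and have their interiors in $Y_0$. Each family has fewer than $2k$ members. Let $B$ consist of the internal vertices of all these paths. Then $|B|\le(2k)^3\binom{|W|}2$, and $(W,Y_0\setminus B)$ is clean by maximality.

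\smallskip
\noindent\textit{(ii)} For $y\in Y$, the vertices of $N(y)\cap W$ are pairwise $2$-linked, so $d_W(y)\le k-1$. Put
\[
Y_*=\{y\in Y:d_W(y)\ge4\sqrt k\},\qquad Y_1=\{y\in Y:d_W(y)\ge1\}.
\]
It suffices to prove that
\begin{equation}\label{eq:two}
\sum_{y\in Y_*}d_Y(y)\le3\sqrt k\,|Y|
\qquad\text{and}\qquad
\sum_{y\in Y_1}d_Y(y)\le24k|Y|,
\end{equation}
because then $\Pi(W,Y)\le k\cdot3\sqrt k|Y|+4\sqrt k\cdot24k|Y|$.

For the first inequality, let $j=\lfloor\sqrt k\rfloor$ and write $k=q(2j+2)+r$ with $0\le r\le2j+1$. Then $1\le q\le\sqrt k/2$ and $2q+r\le4\sqrt k$. Suppose that $G[Y]$ has a path of length $2j$ with ends $y,y'\in Y_*$. Choose $2q+r$ distinct vertices
\[
u'_1,\dots,u'_q\in N(y')\cap W,\qquad u_1,\dots,u_{q+r}\in N(y)\cap W.
\]
Since $(W,Y)$ is clean, each primed vertex is $(2j+2)$-linked to each unprimed vertex, and the unprimed vertices are pairwise $2$-linked. Hence
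\[
u_1,u'_1,u_2,u'_2,\dots,u_q,u'_q,u_{q+1},\dots,u_{q+r},u_1
\]
is a closed chain of length $2q(2j+2)+2r=2k$, which is impossible. The inequality now follows from Lemma~\ref{lem:basic}(i).

For the second inequality, color each $y\in Y_1$ with one of its neighbors in $W$. A uniformly random choice shows that, for some $T\subseteq Y_1$, the bipartite subgraph $F$ of $G$ between $T$ and $Y\setminus T$ contains at least half of the edges of $G[Y]$ that meet $Y_1$. So it is enough to show that $e(F)\le6k|Y|$.

Apply the following two operations to $F$ for as long as possible. The first deletes a vertex whose current degree is less than $3k$. The second deletes a vertex $z\notin T$ for which at least a third of the current neighbors have one color $u$, and puts $z$ in a set $Z_u$.

Let $T_u$ be the set of vertices of $T$ with color $u$. Since $T_u\subseteq N(u)$, the graph $F[T_u\cup Z_u]$ is $P_{2k}$-free and has at most $k|T_u\cup Z_u|$ edges. The sets $T_u\cup Z_u$ are pairwise disjoint. Thus each of the two kinds of operation removes at most $3k|Y|$ edges in total, and it remains to show that no vertex survives.

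Suppose otherwise. In the surviving graph all degrees are at least $3k$, and each vertex outside $T$ has more than $k$ neighbors avoiding any two given colors. Put $p=\lfloor k/2\rfloor-1$. We can greedily build a path $y_0z_1y_1\cdots z_py_p$, with all $y_i\in T$, in which $y_0,y_1,y_p$ have three different colors $u,v,w$. Then $u,v$ are $4$-linked, $v,w$ are $2p$-linked, and $u,w$ are $(2p+2)$-linked. If $k$ is even, $u,w,u$ is a closed chain of length $4p+4=2k$. If $k$ is odd, $u,v,w,u$ is a closed chain of length $4p+6=2k$. This contradiction proves~\eqref{eq:two}.
\end{proof}

List the vertices of $G$ as $v_1,\dots,v_n$ in order of nonincreasing degree, and let $L$ consist of the first $\lfloor n^{1/3}\rfloor$ of them. By Lemma~\ref{lem:basic}(iv),
\begin{equation}\label{eq:L}
d(L)\le2kn,\qquad\text{and hence}\qquad d(v)=O(n^{2/3})\quad\text{for }v\notin L.
\end{equation}
We also fix an acyclic orientation of $G$ in which all outdegrees are $O(n^{1/k})$. By Theorem~\ref{thm:BS}, one is obtained by repeatedly removing a vertex of minimum degree.

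\begin{lemma}\label{lem:hubs}
We have $\sum_{uv\in E(G)}d(u)d(v)=O(n^2)$. Moreover, for large $n$ there is a partition $V=U\cup B\cup Y$ such that $(U,Y)$ is clean and, uniformly in $G$,
\[
|U\cup B|\le\log n,\qquad d(B)=o(n),\qquad \sum_{uv\in E(G-U)}d(u)d(v)=o(n^2).
\]
\end{lemma}

\begin{proof}
Grouping the edges of $G-L$ by their tails gives
\begin{equation}\label{eq:low}
\sum_{uv\in E(G-L)}d(u)d(v)=O\bigl(d(V)\,n^{1/k}n^{2/3}\bigr)=O(n^{5/3+2/k})=o(n^2).
\end{equation}
The edges meeting $L$ contribute at most $\sum_{u\in L}d(u)\,d(N(u))\le6k^2n^2$. This proves the first assertion.

Put $m_j=2^{3^j}$, and let $t$ be the largest integer with $m_{2t}\le\log n$. Then $t\to\infty$. The $t$ sets $I_j=\{v_i:m_j<i\le m_j^3\}$ with $t\le j<2t$ are disjoint subsets of $L$, so one of them satisfies $d(I_j)\le2kn/t=o(n)$. For this $j$, let $U=\{v_1,\dots,v_{m_j}\}$. Apply Lemma~\ref{lem:clean}(i) to $U$ and $V\setminus U$ to obtain $B$, and let $Y=V\setminus(U\cup B)$. For large $n$ we have $|B|\le4k^3m_j^2\le|I_j|$, so $|U\cup B|\le\log n$. The set $I_j$ consists of the vertices of largest degree outside $U$. Therefore $d(B)=o(n)$, and all degrees outside $U$ are at most $d(I_j)=o(n)$.

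Write $\rho(u)=d(N(u)\setminus U)$. In view of~\eqref{eq:low}, it remains to prove that
\begin{equation}\label{eq:middle}
\sum_{u\in L\setminus U}d(u)\rho(u)=o(n^2).
\end{equation}
Fix a positive integer $p$, and let $W$ consist of $p$ vertices of $L\setminus U$ with the largest values of $\rho$. By Lemma~\ref{lem:clean}(i), there is a partition $V\setminus(U\cup W)=B'\cup Y'$ such that $|B'|\le4k^3p^2$ and $(W,Y')$ is clean. Since $p$ is fixed, $d(W\cup B')=o(n)$. Lemma~\ref{lem:clean}(ii) and~\eqref{eq:L} give
\begin{align*}
\sum_{u\in W}\rho(u)=\sum_{v\notin U}d_W(v)d(v)
&\le p\,d(W\cup B')+\Pi(W,Y')+k\,d(U\cup W\cup B')\\
&\le102k^2n+o(n).
\end{align*}
Hence $\rho(u)\le102k^2n/p+o(n)$ for all $u\in L\setminus(U\cup W)$. The vertices of $W$ contribute at most $3kn\,d(W)=o(n^2)$ to~\eqref{eq:middle}, so the whole sum is at most $204k^3n^2/p+o(n^2)$. As $p$ was arbitrary, \eqref{eq:middle} follows.
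\end{proof}

\section{Proof of the main theorem}

Let $H$ be a graph on $h$ vertices with no complete component. Let $\alpha$ be its independence number, let $\mu$ be its number of maximum independent sets, and put
\[
\tau=h-\alpha,\qquad M=\mu\,(k-1)_\tau.
\]
Every maximum independent set has at least two vertices in each component of $H$. In particular, $1\le\tau\le h-2$.

In an embedding of $H$ in $G^+_{n,k}$, the vertices sent outside the $K_{k+1}$ form an independent set. If this set has size $\alpha$, then all other vertices have neighbors in it and are sent to the $K_{k-1}$. It follows that both $\inj(H,G_{n,k})$ and $\inj(H,G^+_{n,k})$ are $Mn^\alpha+O(n^{\alpha-1})$.

Call $X\subseteq V(H)$ a \emph{separator} if $H-X$ has $\alpha$ components, which is the largest possible number. Every separator has the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item Each component of $H-X$ is a clique and has a neighbor in $X$.
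\item Each $x\in X$ is adjacent to all vertices of some component of $H-X$.
\end{enumerate}
Indeed, a non-complete component of $H-X$, or a vertex violating (S2), would give an independent set of size $\alpha+1$. A clique with no neighbor in $X$ would be a complete component of $H$. If $H$ is rigid, then $H-X$ has no edges, since any choice of one vertex from each component is a maximum independent set.

Fix the partition $V=U\cup B\cup Y$ from Lemma~\ref{lem:hubs}. An embedding $\varphi$ of $H$ in $G$ is \emph{standard} if its image avoids $B$ and $\varphi^{-1}(U)$ is a separator.

\begin{lemma}\label{lem:standard}
Suppose that $k>3h$, or that $H$ is bipartite and $k\ge10$. Then, uniformly in $G$, we have $\inj(H,G)=O(n^\alpha)$, and all but $o(n^\alpha)$ embeddings are standard.
\end{lemma}

\begin{proof}
We first show that, after discarding $o(n^\alpha)$ embeddings, the rest can be divided into $O(1)$ classes with the following property. For each class $\Phi$, there is a partition of $V(H)$ into $\alpha$ nonempty connected sets, called \emph{cells}, such that every component of $H$ contains at least two cells and
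\begin{itemize}
\item[$(*)$] for every cell $D$, every $x\in D$ and every $v\in V$, the embeddings $\varphi\in\Phi$ with $\varphi(x)=v$ have $O(d(v))$ different restrictions to $D$.
\end{itemize}
Only vertices with $d(v)\ge1$ matter here, since $H$ has no isolated vertex.

\medskip
\noindent\textbf{Case 1.} $H$ is bipartite.

By K\H{o}nig's theorem, $H$ has a matching with $\tau$ edges. Take its edges and the $h-2\tau$ uncovered vertices as the cells, and put all embeddings in one class. The required properties are immediate.

\medskip
\noindent\textbf{Case 2.} $k>3h$.

An embedding $\varphi$ pulls back the orientation of $G$ to an acyclic orientation of $H$. Classify the embeddings by this orientation and by the set $X=\varphi^{-1}(L)$. The set $S$ of sources of $H$ is independent, and every vertex can be reached from a source by a directed path. Once the sources are embedded, each other vertex has $O(n^{1/k})$ possible images. Since $n^{h/k}=o(n^{1/3})$, we may discard the embeddings of the following three kinds.
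\begin{enumerate}[label=(\alph*)]
\item Those with $|S|<\alpha$. There are $O(n^{\alpha-1+h/k})$ of them.
\item Those that send some source into $L$, or to a vertex with at least $k$ neighbors in $L$. By Lemma~\ref{lem:basic}(iv), there are $O(n^{\alpha-1/3+h/k})$ of them.
\item Those in which some $x\notin S\cup X$ is adjacent to a source $s$ and reachable from a different source. Here we embed $S\setminus\{s\}$ first, then a directed path to $x$, then $s$, and then the rest. By~\eqref{eq:L} there are $O(n^{2/3})$ choices for $\varphi(s)$, so the count is again $O(n^{\alpha-1/3+h/k})$.
\end{enumerate}
In each remaining class, $S$ is a maximum independent set disjoint from $X$. Every vertex outside $S\cup X$ has a neighbor in $S$ and is reachable from no other source. Thus each vertex of $H-X$ is reachable from exactly one source, and the two ends of an edge of $H-X$ have the same source. It follows that $X$ is a separator and that each component $C$ of $H-X$ contains one source.

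By (S2), we may attach each vertex of $X$ to a component to which it is completely joined. Let the cells be the components together with their attached vertices. Each cell contains one vertex of $S$, so every component of $H$ contains at least two cells. If $x$ lies in the cell $D\supseteq C$, then $C\cup\{x\}$ is a clique. By Lemma~\ref{lem:basic}(iii), it has $O(d(v))$ embeddings with $\varphi(x)=v$. Every other vertex of $D$ is sent to a neighbor in $L$ of the image of the source of $C$, and there are fewer than $k$ such neighbors. This proves $(*)$.

\medskip
Now fix a class $\Phi$ in either case. Two cells joined by an edge of $H$ can be embedded in $O(d(u)d(v))$ ways if that edge is sent to $uv$. By Lemma~\ref{lem:hubs}, they can be embedded in $O(n^2)$ ways in all. A cell with a neighbor already embedded at $u$ can be embedded in $O(d(N(u)))=O(n)$ ways. Hence any embedding of $j$ cells has $O(n^{\alpha-j})$ extensions in $\Phi$: start each untouched component of $H$ with two adjacent cells, and then add one cell at a time. In particular, $|\Phi|=O(n^\alpha)$.

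The same bound and Lemma~\ref{lem:hubs} give three more estimates. The number of members of $\Phi$ that meet $B$ is $O(d(B)n^{\alpha-1})=o(n^\alpha)$. The number that send a whole cell into $U$ is $O(|U|^hn^{\alpha-1})=o(n^\alpha)$. The number that send an edge between two cells into $G-U$ is
\[
O\Bigl(n^{\alpha-2}\sum_{uv\in E(G-U)}d(u)d(v)\Bigr)=o(n^\alpha).
\]
For any other $\varphi\in\Phi$, the $\alpha$ sets $D\setminus\varphi^{-1}(U)$ are nonempty and have no edges between them. So $\varphi$ is standard.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. In both of its cases $k\ge100h^2$, so Lemma~\ref{lem:standard} applies and
\begin{equation}\label{eq:falling}
(k-1)_\tau\ge\Bigl(1-\frac{h^2}{2k}\Bigr)k^\tau\ge0.995\,k^\tau.
\end{equation}
If $H$ is not rigid, then $\sqrt k\ge100\cdot8^h$. Since $\tau\le h-2$ and $\mu\le2^h$, in that case
\begin{equation}\label{eq:large}
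2^h(4k)^{\tau-2}\cdot102k^{3/2}\le0.005\,k^\tau
\qquad\text{and}\qquad
\frac{\mu h^2}{2k}\le0.001.
\end{equation}
Call a standard embedding $\varphi$ \emph{flat} if $\varphi^{-1}(Y)$ is independent, and hence is a maximum independent set. If $H$ is rigid, every standard embedding is flat.

\begin{lemma}\label{lem:nonflat}
At most $2^h(4k)^{\tau-2}\,\Pi(U,Y)\,n^{\alpha-1}$ standard embeddings are not flat.
\end{lemma}

\begin{proof}
Fix the separator $X=\varphi^{-1}(U)$, for which there are at most $2^h$ choices. Let $D_1,\dots,D_\alpha$ be the vertex sets of the components of $H-X$, with $|D_1|\ge2$. Choose $x\in X$ with a neighbor in $D_1$. By (S2), we can partition $X\setminus\{x\}$ into possibly empty sets $X_1,\dots,X_\alpha$ such that $X_i$ is completely joined to $D_i$. Put $b_i=|D_i|+|X_i|$.

Sum over the image $y$ of a fixed neighbor of $x$ in $D_1$. By Lemma~\ref{lem:basic}(iii), the set $D_1\cup X_1\cup\{x\}$ can be embedded in at most
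\[
\sum_{y\in Y}d_U(y)^{|X_1|+1}(4k)^{|D_1|-2}d_Y(y)\le(4k)^{b_1-2}\,\Pi(U,Y)
\]
ways. We claim that each $D_i\cup X_i$ with $i\ge2$ can then be embedded in at most $(4k)^{b_i-1}n$ ways, provided that the sets with $X_i\ne\varnothing$ are treated first.

This is clear if $|D_i|=1$. If $|D_i|\ge2$ and $X_i\ne\varnothing$, the computation above gives the bound $(4k)^{b_i-3}\Pi(U,Y)$, and $\Pi(U,Y)\le100k^{3/2}n\le(4k)^2n$. Finally, suppose that $|D_i|\ge2$ and $X_i=\varnothing$. By this time all of $X$ is embedded, and $D_i$ has a neighbor in $X$. Parts (ii) and (iii) of Lemma~\ref{lem:basic} give the bound $3kn(4k)^{b_i-2}$. This proves the claim.

Since $\sum_ib_i=h-1$, the exponents of $4k$ add up to $(h-1)-\alpha-1=\tau-2$.
\end{proof}

\begin{lemma}\label{lem:stability}
If $\inj(H,G)\ge(M-o(1))n^\alpha$, then $G$ has a set $A$ of $k-1$ vertices with $n-o(n)$ common neighbors.
\end{lemma}

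\begin{proof}
For $y\in Y$, put $Q_y=N(y)\cap U$. This is a set of at most $k-1$ pairwise $2$-linked vertices. For a maximum independent set $S$ and a map $f:S\to Y$, let $\kappa(f)$ be the number of flat embeddings that extend $f$, and put $\kappa_S=\sum_f\kappa(f)$. Every vertex outside $S$ has a neighbor in $S$, so $\kappa(f)\le k^\tau$.

We use one more property of $H$. For every $s\in S$, there is $s'\in S\setminus\{s\}$ such that $H$ contains a path
\begin{equation}\label{eq:path}
sxs'\quad\text{or}\quad sxx's',\qquad\text{where }x,x'\notin S.
\end{equation}
Indeed, the component of $s$ contains another vertex of $S$, and hence a vertex at distance two from $s$. That vertex lies in $S$ or has a neighbor in $S\setminus\{s\}$.

\medskip
\noindent\textbf{Step 1.} We find one set $Q_y$ that almost contains most of the others.

We claim that some maximum independent set $S$ has two vertices with a common neighbor and satisfies $\kappa_S\ge0.99k^\tau n^\alpha$. If $H$ is rigid, every $S$ has the first property. The second holds for some $S$ by averaging, Lemma~\ref{lem:standard}, and~\eqref{eq:falling}.

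Suppose that $H$ is not rigid. If a maximum independent set $S$ lacks the first property, then the path in~\eqref{eq:path} is $sxx's'$ and $s$ is the only neighbor of $x$ in $S$. In that case $(S\setminus\{s\})\cup\{x\}$ is a maximum independent set that has the first property. Fix any $S$ that has it. By Lemmas~\ref{lem:clean}(ii) and~\ref{lem:nonflat} and by~\eqref{eq:large}, at most $0.005k^\tau n^\alpha$ standard embeddings are not flat. Therefore
\[
\kappa_S\ge\bigl(M-(\mu-1)k^\tau-0.005k^\tau-o(1)\bigr)n^\alpha\ge0.99k^\tau n^\alpha,
\]
by~\eqref{eq:falling} and~\eqref{eq:large}. This proves the claim.

For this $S$ we also have $\kappa_S\le k^{\tau-1}n^{\alpha-2}\sum_{y,y'\in Y}|Q_y\cap Q_{y'}|$. Hence some $A_0=Q_{y'}$ satisfies
\[
\sum_{y\in Y}|Q_y\cap A_0|\ge0.99kn.
\]
Thus $|A_0|=k-g$, where $1\le g\le k/100$. Define
\[
R=\{y\in Y:|Q_y\cap A_0|\ge4g\},\qquad Z=Y\setminus R,\qquad A=A_0\cup\bigcup_{y\in R}Q_y.
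\]
From $0.99kn\le kn-0.96k|Z|$ we obtain $|Z|\le n/96$.

\medskip
\noindent\textbf{Step 2.} We apply Lemma~\ref{lem:chain}(ii) to $A_0$ three times.

First, $|A|\le k-1$. Otherwise $A\setminus A_0$ contains $g$ vertices, each $2$-linked to at least $4g$ vertices of $A_0$. They are the middle vertices of $g$ disjoint detours of excess $2$. In particular, $|A\setminus A_0|<g$, so
\begin{equation}\label{eq:Zone}
|Q_z\cap A|\le5g\le0.05k\qquad(z\in Z).
\end{equation}

Second, $G[Y]$ has no path of length $j\in\{1,2\}$ with both ends $y,y'$ in $R$. Otherwise we could choose $2g/j$ disjoint pairs, each consisting of a vertex of $Q_y\cap A_0$ and another vertex of $Q_{y'}\cap A_0$. Each pair is $(j+2)$-linked, and so is a detour of excess $j$. Hence $R$ is independent, and at most $|Z|$ edges join $R$ to $Z$. Lemma~\ref{lem:clean}(ii), applied to $(U,Z)$, now gives
\begin{equation}\label{eq:PiZ}
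\Pi(U,Y)\le\Pi(U,Z)+2k|Z|\le102k^{3/2}|Z|.
\end{equation}

Third, for $z\in Z$, fewer than $2g$ vertices of $Q_z\setminus A_0$ have $4g$ or more neighbors in $A_0$. Otherwise we could pair up $2g$ of them and form $g$ disjoint detours $a,u,u',a'$ with link lengths $1,2,1$. So all but at most $6g$ vertices of $Q_z$ have at most $5g$ neighbors in $A$, and
\begin{equation}\label{eq:Ztwo}
\bigl|\{(u,a)\in Q_z\times A:ua\in E(G)\}\bigr|\le11gk\le0.11k^2\qquad(z\in Z).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We count the embeddings again.

Fix any maximum independent set $S$. Order it linearly, and for each $s\in S$ fix $s'$ as in~\eqref{eq:path}. If $f(S)\subseteq R$, then every flat extension of $f$ sends $V(H)\setminus S$ injectively into $A$, so $\kappa(f)\le(k-1)_\tau$.

For each of the other $|Y|^\alpha-|R|^\alpha$ maps $f$, let $s$ be the first vertex with $f(s)\in Z$. If $f(s')\in R$, then~\eqref{eq:Zone} or~\eqref{eq:Ztwo}, applied to the internal vertices of the path in~\eqref{eq:path}, gives $\kappa(f)\le0.11k^\tau$. For each $s$, the proportion of these maps with $f(s')\in Z$ is at most $|Z|/|Y|\le0.02$. Using~\eqref{eq:falling}, the inequality $|Y|^\alpha-|R|^\alpha\ge|Z||Y|^{\alpha-1}$, and $|Y|=n-o(n)$, we obtain
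\begin{align}
\kappa_S&\le(k-1)_\tau|R|^\alpha+0.13k^\tau\bigl(|Y|^\alpha-|R|^\alpha\bigr)\notag\\
&\le(k-1)_\tau n^\alpha-0.8k^\tau|Z|n^{\alpha-1}.\label{eq:kappa}
\end{align}

Let $R'=\{y\in R:|Q_y|\le k-2\}$, and fix $s\in S$. If $f(S)\subseteq R$ and $f(s)\in R'$, then embedding a neighbor of $s$ first gives
\[
\kappa(f)\le(k-2)(k-2)_{\tau-1}\le(k-1)_\tau-1.
\]
We may therefore subtract a further $|R'||R|^{\alpha-1}$ in~\eqref{eq:kappa}. By Lemma~\ref{lem:nonflat}, \eqref{eq:large} and~\eqref{eq:PiZ}, at most $0.005k^\tau|Z|n^{\alpha-1}$ standard embeddings are not flat; in the rigid case there are none. Altogether,
\[
\inj(H,G)\le Mn^\alpha-0.7k^\tau|Z|n^{\alpha-1}-|R'||R|^{\alpha-1}+o(n^\alpha).
\]
Hence $|Z|=o(n)$ and $|R'|=o(n)$. Each of the $n-o(n)$ vertices $y\in R\setminus R'$ satisfies $Q_y\subseteq A$ and $|Q_y|=k-1\ge|A|$, so $Q_y=A$.
\end{proof}

\begin{lemma}\label{lem:exact}
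Let $n$ be sufficiently large, and suppose that $\inj(H,G)\ge\inj(H,G_{n,k})-n^{\alpha-1}$. Let $A$ be the set given by Lemma~\ref{lem:stability}. Then every vertex outside $A$ has at least four neighbors in $A$, and $G-A$ has at most one edge.
\end{lemma}

\begin{proof}
In this proof, $R$ is the set of vertices outside $A$ with at least four neighbors in $A$. Put $Z=V\setminus(A\cup R)$ and $z=|Z|$, so that $z=o(n)$. Lemma~\ref{lem:chain}(ii), with $g=1$, gives the following.
\begin{itemize}
\item[$(\dagger)$] If $ywy'$ is a path in $G-A$ and both $y$ and $y'$ have neighbors in $A$, then $N(y)\cap A=N(y')\cap A$, and this set has one element.
\end{itemize}
In particular, no vertex outside $A$ has two neighbors in $R$. Two disjoint edges of $G[R]$ would extend to two disjoint detours of excess $1$. Hence $G[R]$ has at most one edge, and it remains to prove that $z=0$.

Suppose that $z\ge1$. Let $Z^+$ consist of $Z$ and the vertices of $R$ that have a neighbor outside $A$. Then $|Z^+|\le2z+2\le4z$. We first show that
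\begin{equation}\label{eq:Piplus}
\Pi(A,Z^+)\le7k|Z^+|\le28kz.
\end{equation}
Group the paths $ayw$, with $a\in A$ and $y,w\in Z^+$, by their last vertex $w$. The vertices $w$ for which only one $y$ occurs account for at most $k|Z^+|$ paths. For any other $w$, property $(\dagger)$ shows that only one $a$ occurs, and that every $y$ that occurs lies in
\[
Y_a=\{y\in Z^+:N(y)\cap A=\{a\}\}.
\]
Let $W_a$ be the set of these vertices $w$ for a given $a$. The sets $Y_a$ are pairwise disjoint, and so are the sets $W_a$. By Lemma~\ref{lem:basic}(ii), the remaining paths number at most $\sum_{a\in A}3k|Y_a\cup W_a|\le6k|Z^+|$. This proves~\eqref{eq:Piplus}.

For an embedding $\varphi$, put $X=\varphi^{-1}(A)$. Call a component of $H-X$ \emph{special} unless it is a single vertex sent to $R$. Special components are sent into $Z^+$. At most $\inj(H,G_{n-z,k})$ embeddings have no special component.

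To count the others, fix $X$, the restriction of $\varphi$ to $X$, and the set of special components. There are $O(1)$ choices. A non-special component has at most $n$ images. A special component $J$ has $O(z^{\alpha(J)})$ embeddings. If $J$ is complete, this follows from parts (ii) and (iii) of Lemma~\ref{lem:basic}, since $J$ has a neighbor in $X$. If $J$ is not complete, it follows from Lemma~\ref{lem:standard}, applied to $J$ and $G[Z^+]$.

The independence numbers of the components of $H-X$ add up to at most $\alpha$, and $z=o(n)$. So, with $o(zn^{\alpha-1})$ exceptions, $X$ is a separator and exactly one component $J$ is special.

If $J$ is a single vertex, then $H-X$ is a maximum independent set. The image of $J$ lies in $Z$ and has at most three neighbors in $A$. There are at most $3\mu\alpha k^{\tau-1}zn^{\alpha-1}$ such embeddings.

If $J$ has $t\ge2$ vertices, then $H$ is not rigid and $|X|=\tau-t+1$. By Lemma~\ref{lem:basic}(iii), the clique $J$ and one fixed neighbor in $X$ can be embedded in at most $(4k)^{t-2}\Pi(A,Z^+)$ ways. Each of the other $\tau-t$ vertices of $X$ has fewer than $k$ images. By~\eqref{eq:large} and~\eqref{eq:Piplus}, the number of such embeddings is at most
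\[
2^h(4k)^{\tau-2}\,\Pi(A,Z^+)\,n^{\alpha-1}\le0.005k^\tau zn^{\alpha-1}.
\]
Since $k\ge900$, these estimates give
\[
\inj(H,G)\le\inj(H,G_{n-z,k})+0.01\,\mu\alpha k^\tau zn^{\alpha-1}.
\]

On the other hand, by~\eqref{eq:falling} and $z=o(n)$,
\begin{align*}
\inj(H,G_{n,k})-\inj(H,G_{n-z,k})
&\ge M\bigl((n-k+1)_\alpha-(n-k+1-z)_\alpha\bigr)\\
&\ge0.99\,\mu\alpha k^\tau zn^{\alpha-1}.
\end{align*}
The last two displays contradict the hypothesis. Thus $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An extremal graph $G$ has at least as many copies of $H$ as $G^+_{n,k}$. By Lemma~\ref{lem:exact}, it is a subgraph of $G^+_{n,k}$. Every edge of $G^+_{n,k}$ lies in a $K_k$, and hence in a copy of $H$. So $G$ cannot be a proper subgraph.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
The graphs $G^+_{n,k}$ and $G_{n,k}$ give the lower bounds. The upper bound for $\mathcal C_{\ge2k}$ is immediate from Theorem~\ref{thm:main}.

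An extremal graph $G$ for $\mathcal C_{\ge2k-1}$ or $P_{2k}$ is $C_{2k}$-free, so Lemma~\ref{lem:exact} applies to it. An edge of $G-A$ would extend, through $A$ and its common neighbors, to a $C_{2k-1}$. One more common neighbor would then give a $P_{2k}$. Hence $G\subseteq G_{n,k}$.

Finally, let $G'$ be extremal for $P_{2k+1}$. Every component of $G'$ containing a $C_{2k}$ has exactly $2k$ vertices. Let $Z$ be the union of these components, and delete all their edges to obtain a $C_{2k}$-free graph $G$. A lost embedding sends some component of $H$ into $G'[Z]$, which can be done in $O(|Z|)$ ways. Each component $J$ of $H$ satisfies $\alpha(J)\ge2$ and, by Lemma~\ref{lem:standard} applied to $G$, has $O(n^{\alpha(J)})$ embeddings in $G'$. So $O(|Z|n^{\alpha-2})$ embeddings are lost.

Lemma~\ref{lem:stability} therefore applies to $G$. Since the vertices of $Z$ are isolated in $G$, it gives $|Z|=o(n)$. The loss is then $o(n^{\alpha-1})$, so Lemma~\ref{lem:exact} applies as well. It shows that $Z=\varnothing$ and $G'=G\subseteq G^+_{n,k}$.
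\end{proof}

For the last two proofs we drop the hypotheses of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put $c_n=|\Aut(H)|\ex(n,H,C_{2k})/n^\alpha$. By Lemma~\ref{lem:standard}, this sequence is bounded, and an extremal graph $G$ on $n$ vertices has at least $(c_n-\varepsilon_n)n^\alpha$ standard embeddings, where $\varepsilon_n\to0$.

Let $G_t$ be obtained from $t$ disjoint copies of $G[U\cup Y]$ by identifying the copies of each vertex of $U$. A $C_{2k}$ in $G_t$ with at most one vertex in $U$ would lie in a single copy. Since $(U,Y)$ is clean, a $C_{2k}$ with at least two vertices in $U$ would give a closed chain of length $2k$ in $G$. Hence $G_t$ is $C_{2k}$-free.

Each standard embedding $\varphi$ lifts to $G_t$ in $t^\alpha$ ways, because each component of $H-\varphi^{-1}(U)$ may be placed in any copy of $Y$. Take $t=\lfloor m/n\rfloor$ and add isolated vertices to reach $m$ vertices. This gives $\liminf_{m\to\infty}c_m\ge c_n-\varepsilon_n$ for every large $n$, so the sequence converges. If $k>3h$, the limit is at least $M>0$.
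\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The formula $\inj(H,G^+_{n,k})=(M+o(1))n^\alpha$ holds for every graph $H$, and $M>0$ because $k>h$.

\smallskip
\noindent\textit{(i)} On $\lfloor n/2\rfloor$ vertices, select each $r$-set independently with probability $n^{1+1/(2k)-r}$. The expected number of Berge cycles of length at most $2k$ is $O(n)$. Deleting one set from each, we obtain a family of $\Omega(n^{1+1/(2k)})$ sets with no Berge cycle of length $2,\dots,2k$. Place a clique on each set. A $C_{2k}$ would either lie in one clique or give such a Berge cycle, so the resulting graph is $C_{2k}$-free. Its disjoint union with $G_{\lceil n/2\rceil,k}$ contains $\Omega(n^{\alpha+1/(2k)})$ copies of $H$.

\smallskip
\noindent\textit{(ii)} Here $\alpha=2$ and $\mu=\tau=h-2$, so $M=(h-2)(k-1)(k-2)_{h-3}$. Take as many copies of $K_{2k-1}$ as possible that share one vertex and are otherwise disjoint. This graph is $C_{2k}$-free. Sending the vertex of degree $h-1$ to the shared vertex gives $((2k-3)_{h-3}+o(1))n^2$ embeddings of $H$, and
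\[
(2k-3)_{h-3}\ge2^{h-3}(k-2)_{h-3}\ge hk\,(k-2)_{h-3}>M.
\]

\smallskip
\noindent\textit{(iii)} Here $\alpha=4$, $\mu=1$ and $M=(k-1)_{2t}$. The disjoint union of $G_{\lfloor n/2\rfloor,k}$ and $G_{\lceil n/2\rceil,k}$ admits $\bigl(\frac18((k-1)_t)^2+o(1)\bigr)n^4$ embeddings that use both parts. This exceeds $Mn^4$ by a constant factor, since
\[
\frac{(k-1)_{2t}}{((k-1)_t)^2}=\prod_{i=1}^t\Bigl(1-\frac t{k-i}\Bigr)\le e^{-t^2/k}\le e^{-3}<\frac18.\qedhere
\]
\end{proof}

\end{document}
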